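# Paley type sets and Arasu–Dillon–Player difference sets: a proof by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Feng proved that a difference set with Singer parameters yields a Paley type group scheme if and only if it is an Arasu–Dillon–Player difference set. We give a short, self-contained proof. The quotient that occurs in the definition of an Arasu–Dillon–Player set is a normalized additive Fourier transform of the candidate Paley type set, as one sees by completing a square. The other two main theorems of Chen and Feng then follow in a few lines each.

## 1. Introduction

### Notation

Let $q$ be a power of an odd prime $p$, and let $l$ be an odd positive integer. Put
$$K=\mathbb F_q,\qquad F=\mathbb F_{q^l},\qquad G=F^*/K^* .$$
The group $G$ is cyclic of odd order $1+q+\dots+q^{l-1}$. We write $[x]$ for the class of $x\in F^*$ in $G$, $\operatorname{Tr}$ for the trace from $F$ to $K$, and $\eta$ for the quadratic character of $F$, with $\eta(0)=0$.

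For $A=\sum_{h\in G}A(h)\,h\in\mathbb C[G]$, put $A^{(j)}=\sum_h A(h)\,h^j$. The map $A\mapsto A^{(j)}$ is a ring automorphism when $j$ is prime to $|G|$, in particular for $j=-1,\pm2$. A subset of a group is identified with the sum of its elements.

A subset $D\subseteq F^*$ is of **Paley type** (a *Paley type group scheme* in [3]) if
$$(1+2D^{(-1)})(1+2D)=q^l+(q^l-1)F \tag{1}$$
in the group ring of $(F,+)$. Such a set is a skew Hadamard difference set if $q^l\equiv3\pmod 4$, and a Paley type partial difference set if $q^l\equiv1\pmod4$. For $X\subseteq G$, define
$$\mathbb D(X)=\{x\in F^*:\eta(x)=1,\ [x]\in X\}\cup\{x\in F^*:\eta(x)=-1,\ [x]\notin X\}.$$

A subset $X\subseteq G$ is a **difference set with Singer parameters** $\big(\frac{q^l-1}{q-1},\,q^{l-1},\,q^{l-2}(q-1)\big)$ if
$$XX^{(-1)}=\Delta,\qquad\text{where }\ \Delta=q^{l-2}\big(1+(q-1)G\big).$$
The classical example is Singer's set [10],
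$$S=\{[x]:\operatorname{Tr}x\ne0\}=\{[x]:\operatorname{Tr}x=1\}.$$
A difference set with these parameters is an **Arasu–Dillon–Player difference set** if it divides $S^{(-1)}S^{(2)}$ in $\mathbb Z[G]$. The name refers to the factorizations found in [2].

### The theorem and its previous proof

**Theorem 1** (Chen–Feng [3, Theorem 1.2]). *Let $X\subseteq G$ be a difference set with Singer parameters. Then $\mathbb D(X)$ is of Paley type if and only if $X$ is an Arasu–Dillon–Player difference set.*

The only previous proof that I know is the one in [3]. It has three stages.

1. Intersection numbers with the Singer relative difference set, together with a lemma of Ma on sums of squares, give a divisibility criterion in $\mathbb Z[F^*]$. This is passed through two quotient groups and becomes a criterion involving the Singer weighing matrix [3, Section 3].
2. The character values of this matrix and of $S$ are expressed by Gauss sums, using Yamamoto's lemma, and compared by the Davenport–Hasse product formula. This gives a divisibility criterion for cyclotomic integers [3, Theorem 4.2].
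3. Fourier inversion on $G$ and the product theorem for difference sets of Arasu, Chen, Dillon, Liu and Player [1] convert that criterion into divisibility in $\mathbb Z[G]$.

### What is new

The contribution of this note is the proof. It takes place in the group ring of $G$ and never evaluates a character of $G$. Stage 1 is replaced by a change of variable and the inequality $y^2\ge y$ for integers $y$. Stage 2 is replaced by completing a square, and stage 3 by one multiplication.

Thus relative difference sets, Gauss sums of order greater than two, Yamamoto's lemma, the Davenport–Hasse formula, divisibility of algebraic integers, Ma's lemma and the product theorem all drop out. We assume only basic facts about finite fields and their additive characters. No cited result is used in the proofs.

Section 2 contains the whole proof of Theorem 1. Section 3 derives the other two main theorems of [3] at full strength. Section 4 records the origins of the ideas.

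## 2. Proof of Theorem 1

### Three standard facts

Fix a nontrivial additive character $\psi_0$ of $K$ and put $\psi=\psi_0\circ\operatorname{Tr}$. The additive characters of $F$ are the maps $x\mapsto\psi(ax)$ with $a\in F$.

**(a)** *The character $\eta$ sums to zero on each coset of $K^*$.* Indeed, $K^*$ has odd index in $F^*$, so $\eta$ is nontrivial on it.

**(b)** *We have $SS^{(-1)}=S^{(2)}S^{(-2)}=\Delta$, and $\Delta$ is a unit of $\mathbb Q[G]$.*

The coefficient of $[a]$ in $SS^{(-1)}$ counts the $x\in F$ with $\operatorname{Tr}x=1$ and $\operatorname{Tr}(ax)\neq0$. If $a\in K^*$, the count is $q^{l-1}$. Otherwise the two linear forms are independent, and the count is $q^{l-2}(q-1)$. Hence $SS^{(-1)}=\Delta$, and $S^{(2)}S^{(-2)}=\Delta^{(2)}=\Delta$. The inverse of $\Delta$ is $q^{2-l}\big(1-(q-1)q^{-l}G\big)$.

**(c)** *The number $g=\sum_{x\in F^*}\eta(x)\psi(x)$ satisfies $|g|^2=q^l$, and*
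$$\sum_{y\in F}\psi(ay^2+y)=\eta(a)\,g\,\psi\!\left(-\frac1{4a}\right)\qquad(a\in F^*). \tag{2}$$

Each $x\in F$ has $1+\eta(x)$ square roots, so $\sum_y\psi(ay^2)=\sum_x(1+\eta(x))\psi(ax)=\eta(a)g$. Completing the square gives (2). Also $|g|^2=\sum_{y,z}\psi\big((y+z)(y-z)\big)=\sum_{u,w}\psi(uw)=q^l$.

### The argument

Define
$$W=\frac1g\sum_{x\in F^*}\eta(x)\psi(x)\,[x]\ \in\mathbb C[G].$$
Its coefficients sum to $1$, so $WG=G$.

**Lemma 2.** $WS^{(-2)}=S^{(-1)}$.

*Proof.* Put $T=\sum_{y\in F^*}\psi(y)[y]$. The coefficient of $[y]$ in $T$ is $\sum_{c\in K^*}\psi_0(c\operatorname{Tr}y)$, which is $q-1$ if $\operatorname{Tr}y=0$ and $-1$ otherwise. Thus $T=(q-1)G-qS$. Since $WG=G$, it suffices to show that $WT^{(-2)}=T^{(-1)}$.

Substituting $x=ay^2$ and using (2), we get
$$
\begin{aligned}
g\,WT^{(-2)}&=\sum_{x,y\in F^*}\eta(x)\psi(x+y)\,[xy^{-2}]
=\sum_{a\in F^*}\eta(a)\sum_{y\in F^*}\psi(ay^2+y)\,[a]\\
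&=g\sum_{a\in F^*}\psi\!\left(-\frac1{4a}\right)[a]\;-\;\sum_{a\in F^*}\eta(a)[a].
\end{aligned}
$$
In the last line, the first sum is $T^{(-1)}$ because $[-1/(4a)]=[a]^{-1}$. The second sum vanishes by (a). ∎

By (b), the elements $S^{(\pm1)}$ and $S^{(\pm2)}$ are units of $\mathbb Q[G]$, and Lemma 2 gives
$$W=\frac{S^{(-1)}}{S^{(-2)}}=\frac{S^{(2)}}{S}. \tag{3}$$
In particular, $W$ has rational coefficients and $WW^{(-1)}=1$.

**Lemma 3.** *For any subset $X\subseteq G$, the set $\mathbb D(X)$ is of Paley type if and only if $Y=WX^{(-1)}$ lies in $\mathbb Z[G]$.*

*Proof.* The function $\eta(x)\big(2X([x])-1\big)$ equals $1$ on $\mathbb D(X)$ and $-1$ on the rest of $F^*$. By (a) it sums to zero. Hence $|\mathbb D(X)|=(q^l-1)/2$, and the two sides of (1), with $D=\mathbb D(X)$, agree at the trivial character. So (1) holds if and only if
$$\sigma(a):=1+2\sum_{x\in\mathbb D(X)}\psi(ax)$$
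satisfies $|\sigma(a)|^2=q^l$ for all $a\in F^*$. Using $1=-\sum_{x\in F^*}\psi(ax)$ and then replacing $x$ by $x/a$, we find
$$
\begin{aligned}
\sigma(a)&=\sum_{x\in F^*}\eta(x)\big(2X([x])-1\big)\psi(ax)\\
&=\eta(a)\sum_{x\in F^*}\eta(x)\psi(x)\big(2X([x/a])-1\big)
=\eta(a)\,g\,\big(2Y([a])-1\big).
\end{aligned}\tag{4}
$$
Now $|g|^2=q^l$, and $Y$ has rational coefficients. Therefore $\mathbb D(X)$ is of Paley type if and only if every coefficient of $Y$ is $0$ or $1$.

It remains to show that integrality forces this. The coefficients of $W$ sum to $1$, so $\sum_hY(h)=|X|$. Since $WW^{(-1)}=1$, we have $YY^{(-1)}=XX^{(-1)}$, and comparing coefficients of the identity gives $\sum_hY(h)^2=|X|$. Hence
$$\sum_{h\in G}Y(h)\big(Y(h)-1\big)=0 .$$
If all $Y(h)$ are integers, every term is nonnegative, so every $Y(h)$ is $0$ or $1$. ∎

*Proof of Theorem 1.* Let $Y=WX^{(-1)}$. Since $XX^{(-1)}=\Delta=S^{(-2)}S^{(2)}$, Lemma 2 gives
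$$XY=WS^{(-2)}S^{(2)}=S^{(-1)}S^{(2)}.$$
As $X$ divides the unit $\Delta$ of $\mathbb Q[G]$, no other element of $\mathbb Q[G]$ can replace $Y$ in this equation. So $X$ divides $S^{(-1)}S^{(2)}$ in $\mathbb Z[G]$ if and only if $Y\in\mathbb Z[G]$. By Lemma 3, this holds if and only if $\mathbb D(X)$ is of Paley type. ∎

**Remark.** The proof also identifies the cofactor $Y$ of an Arasu–Dillon–Player set $X$. It has coefficients $0$ and $1$ and satisfies $YY^{(-1)}=\Delta$, so it is again an Arasu–Dillon–Player set. (In [3] this is deduced from the product theorem.) By (4), $\mathbb D(Y)=\{a\in F^*:\sigma(a)=g\}$. Thus the two factors of $S^{(-1)}S^{(2)}$ give Fourier dual Paley type sets.

## 3. The other two main theorems of Chen and Feng

The first generalizes a cyclotomic construction of Feng and Xiang [5, Theorem 3.2].

**Theorem 4** ([3, Theorem 1.3]). *Let $N$ be the subgroup of index $n$ in $G$, and suppose that $2\equiv p^j\pmod n$ for some $j\ge 0$. Then $\mathbb D(X)$ is of Paley type for every union $X$ of cosets of $N$.*

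*Proof.* For each $h\in G$, the elements $h^2$ and $h^{p^j}$ lie in the same coset of $N$, so $X^{(-1)}h^2=X^{(-1)}h^{p^j}$. Also $S^{(p)}=S$, because $\operatorname{Tr}(x^p)=(\operatorname{Tr}x)^p$. Summing over $h\in S$ gives $X^{(-1)}S^{(2)}=X^{(-1)}S$. By (3), $WX^{(-1)}=X^{(-1)}\in\mathbb Z[G]$, and Lemma 3 applies. ∎

For the second, let $l=st$ and put
$$E=\mathbb F_{q^t},\qquad G_0=E^*/K^*\le G,\qquad R=\{[x]:x\in F,\ \operatorname{Tr}_{F/E}x=1\}.$$
Write $S_0$, $W_0$ and $\mathbb D_0$ for the objects $S$, $W$ and $\mathbb D$ attached to $E/K$. Section 2 applies to this extension, also when $t=1$, where $S_0=W_0=1$.

**Theorem 5** ([3, Theorem 1.4]). *For every $X\subseteq G_0$, the products $R^{(-1)}X$ and $R^{(2)}X$ are subsets of $G$. If $\mathbb D_0(X)$ is of Paley type in $E$, then $\mathbb D(R^{(-1)}X)$ and $\mathbb D(R^{(2)}X)$ are of Paley type in $F$.*

*Proof.* Since $\operatorname{Tr}_{F/E}$ is $E$-linear, the elements of $R$ lie in distinct cosets of $G_0$. The same holds for $R^{(-1)}$ and $R^{(2)}$, because $G/G_0$ has odd order. This proves the first claim.

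By transitivity of the trace, the $z\in F$ with $\operatorname{Tr}z=1$ are exactly the products $xe$ with $x\in F$, $e\in E$ and $\operatorname{Tr}_{F/E}x=\operatorname{Tr}_{E/K}e=1$. The factorization is unique, since $e=\operatorname{Tr}_{F/E}z$. Thus $S=RS_0$, which is the Gordon–Mills–Welch decomposition [7]. Substituting it into $WS=S^{(2)}$ and $WS^{(-2)}=S^{(-1)}$, and using (3) for $E/K$, we obtain
$$WR=R^{(2)}W_0,\qquad WR^{(-2)}=R^{(-1)}W_0 .$$
If $\mathbb D_0(X)$ is of Paley type, then $Y_0=W_0X^{(-1)}\in\mathbb Z[G_0]$ by Lemma 3. Hence both
$$W\,(R^{(-1)}X)^{(-1)}=R^{(2)}Y_0\qquad\text{and}\qquad W\,(R^{(2)}X)^{(-1)}=R^{(-1)}Y_0$$
lie in $\mathbb Z[G]$, and Lemma 3 applies again. ∎

## 4. Attribution

Up to sign, $q^{(l-1)/2}W$ is the Singer weighing matrix of [3], although we never need to know its entries. The statement of Lemma 3 is therefore equivalent to [3, Theorem 3.8]. The idea of using a second moment to pass from divisibility to exact values is also in [3], and an earlier divisibility criterion for skew Hadamard difference sets is due to Chen, Xiang and Sehgal [4].

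Applying the characters of $G$ to (3) recovers the instance of the Davenport–Hasse formula that [3] takes as an input. The calculation in Lemma 2 was suggested by the standard evaluation of Salié's sums [9], in which a Fourier transform reduces the problem to completing a square. Geometrically, Lemma 2 describes the hyperplane sections of a quadric. The link between such sections and perfect ternary sequences is classical; see Games [6]. The choice $X=G$, for which $Y=G$, gives Paley's original construction [8].
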